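\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\aug}{\epsilon}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[Dual operators and the characteristic map]{Invariants, dual operators and the characteristic map of a formal group ring}
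\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split semi-simple group with Borel subgroup $B$ and Weyl group $W$, and let $M$ be the character group of a split maximal torus in $B$. First Chern classes of line bundles define the characteristic map
$$
\Sym(M)\to \mathrm{CH}(G/B).
$$
Demazure \cite{Dem} described this map by means of divided difference operators. Once an integer $\tor$, the torsion index, is inverted, it presents the Chow ring as the quotient of $\Sym(M)$ by the $W$-invariants of positive degree.

Calm\`es, Petrov and Zainoulline \cite{CPZ} extended this picture to any formal group law $F$ over a ring $R$. The symmetric algebra becomes the formal group ring $S=R\lbr M\rbr_F$, with augmentation $\aug\colon S\to R$. The formal divided differences $\Delta_\alpha$ and the multiplications generate an algebra $\mD$ of operators on $S$. The cohomology of $G/B$ is modelled by the $R$-dual $\mH$ of $\aug\mD$, and the characteristic map
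$$
\cc\colon S\to\mH
$$
is given by evaluation. The purpose of this note is to give a short proof of their main result \cite[Theorems 6.4 and 6.9]{CPZ}.

\begin{mthm}
Suppose that $\tor$ is a unit of $R$ and that $2$ is not a zero divisor in $R$. Then $\cc$ is onto, and $\ker\cc$ is the ideal generated by the $W$-invariant elements of $\ker\aug$.
\end{mthm}

The obstacle is that the $\Delta_\alpha$ do not satisfy the braid relations in general. The proof in \cite{CPZ} deals with it by first determining the structure of $\mD$. This algebra is filtered, its graded module is identified with Demazure's algebra, and Demazure's basis theorem for the latter is lifted to $\mD$. Bases of $\aug\mD$ and $\mH$ are then derived, and an induction on length gives surjectivity. For the kernel, one solves a linear system and shows, using the basis of $\mD$ and the Leibniz rule, that the solution is invariant.

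Of all this we keep only the fact that the matrix of that system is invertible, which we reprove. Inverting the matrix gives elements $b_w\in S$ and operators $D_w\in\mD$, indexed by $W$, with $D_v(b_w)=\delta_{v,w}$. The rest is replaced by a count. Every operator in $\mD$ is a combination, with denominators, of the $|W|$ elements of $W$. As we have $|W|$ dual pairs, an operator is determined by its values on the $b_w$. The identities
$$
D=\sum_w D(b_w)D_w\quad (D\in\mD)
\qquad\text{and}\qquad
yD_w=D_w\quad (y\in W)
$$
can therefore be checked on the $b_w$, where they are obvious. Both halves of the theorem are read off from them. The only result quoted in the proof is the set of classical relations between the ordinary divided differences on $\Sym(M)$, recalled in \ref{classical} and also used in \cite{CPZ}. No structure theorem is needed for $\mD$, for its additive version or for a ring of invariants.

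\medskip

The ingredients have the following origins. The invertible matrix comes from \cite[Lemma 5.3 and Proposition 6.6]{CPZ}, whose authors adapted an argument communicated by Demazure. Writing operators as combinations of elements of $W$ is the method of Kostant and Kumar \cite{KK}. It was developed for formal group laws in \cite{HMSZ} and \cite{CZZ}. In \cite{CZZ} the same matrix appears in the study of the combinations that preserve $S$, and an equivariant form of the theorem is obtained after a basis theorem and a coproduct have been established. Producing invariants from dual operators is the device of Hochschild's proof of the Jacobson--Bourbaki theorem \cite[Ch.~I, \S2]{Jac}, and the matrix of $W$-translates of a would-be basis was used by Steinberg \cite{St} for representation rings. Our contribution is the observation that this device proves the whole theorem directly. For cobordism, Kiritchenko and Krishna \cite{KiKr} give a different, topological approach through the Leray--Hirsch theorem.

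\medskip

Section \ref{FG} sets up the objects in the statement. In section \ref{DU} we construct the dual operators and prove the two identities, and in section \ref{CM} we deduce the theorem. Section \ref{CO}, which is not needed for the proof, recovers the bases found in \cite{CPZ} and treats rings with $2$-torsion.

\medskip
\paragraph{\bf Notation}
Throughout, $R$ is a commutative ring and $F(x,y)=x+_Fy$ is a one-dimensional commutative formal group law over $R$. The lattice $M$ carries a reduced root datum, with reflections $s_\alpha(\lambda)=\lambda-\alpha^\vee(\lambda)\alpha$. We fix a set of simple roots, and write $l$ for the length function on $W$, $w_0$ for the longest element and $N=l(w_0)$. An element of a ring is called regular if it is not a zero divisor. In sections \ref{FG} to \ref{CM} we assume that $2$ is regular in $R$. Statements of \cite{CPZ} are numbered as in the arXiv version.

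\section{The formal group ring and its operators}\label{FG}

This section contains the definitions, taken from \cite{CPZ}, and the routine verifications that go with them.

\begin{dfn}
Complete the polynomial ring $R[x_\lambda,\ \lambda\in M]$ at the ideal generated by the variables. The {\em formal group ring} $S=R\lbr M\rbr_F$ is the quotient of this completion by the closed ideal generated by $x_0$ and all the $x_{\lambda+\mu}-(x_\lambda+_Fx_\mu)$. The group $W$ acts on $S$ by $w(x_\lambda)=x_{w(\lambda)}$. The augmentation $\aug\colon S\to R$ sends each $x_\lambda$ to $0$, and we put $\mI=\ker\aug$.
\end{dfn}

\begin{ntt}\label{series}
Let $\lambda_1,\ldots,\lambda_n$ be a basis of $M$. The series without constant term in $R\lbr z_1,\ldots,z_n\rbr$ form an abelian group under $+_F$, so $\lambda_i\mapsto z_i$ extends to a homomorphism from $M$ to this group. This defines a continuous map of $R$-algebras $S\to R\lbr z_1,\ldots,z_n\rbr$. The substitution $z_i\mapsto x_{\lambda_i}$ is inverse to it, since both composites fix the variables. Thus
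$$
S=R\lbr x_{\lambda_1},\ldots,x_{\lambda_n}\rbr .
$$
In particular, $u\in S$ is a unit as soon as $\aug(u)$ is. Since $x_{\lambda+\mu}\equiv x_\lambda+x_\mu$ modulo $\mI^2$, sending $\lambda$ to $x_\lambda$ gives identifications
$$
R\otimes\Sym^m(M)=\mI^m/\mI^{m+1}
$$
which respect products and the action of $W$. Here $\Sym(M)$ is the symmetric algebra over $\ZZ$. It carries the ordinary divided differences $\partial_\alpha(f)=(f-s_\alpha(f))/\alpha$.
\end{ntt}

\begin{lem}\label{delta}
For each root $\alpha$ the element $x_\alpha$ is regular in $S$, and
$$
\Delta_\alpha(u)=\frac{u-s_\alpha(u)}{x_\alpha}
$$
belongs to $S$ for all $u\in S$. For $m\geq1$, the operator $\Delta_\alpha$ maps $\mI^m$ to $\mI^{m-1}$, and the induced map $\mI^m/\mI^{m+1}\to\mI^{m-1}/\mI^m$ is $\id_R\otimes\partial_\alpha$.
\end{lem}

\begin{proof}
As $\alpha^\vee(\alpha)=2$, we can choose the basis of $M$ so that $\alpha$ is $\lambda_1$ or $2\lambda_1$. Hence $\alpha$ is regular in $R\otimes\Sym(M)$. For $u\neq0$, the lowest homogeneous term of $x_\alpha u$ is therefore $\alpha$ times that of $u$, and so $x_\alpha$ is regular.

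The element $s_\alpha(x_\lambda)$ is the formal sum of $x_\lambda$ and a formal multiple of $x_\alpha$, so it is congruent to $x_\lambda$ modulo $x_\alpha S$. For any power series $u$, the difference $u(z)-u(z')$ lies in the ideal generated by the $z_i-z_i'$. Substituting $z_i=x_{\lambda_i}$ and $z_i'=s_\alpha(x_{\lambda_i})$ gives $u-s_\alpha(u)\in x_\alpha S$. The last claim follows by comparing lowest terms in $x_\alpha\Delta_\alpha(u)=u-s_\alpha(u)$.
\end{proof}

\begin{dfn}
Let $\mD\subseteq\End_R(S)$ be the subalgebra generated by the $\Delta_\alpha$ and the multiplications by elements of $S$. The linear forms $\aug D=\aug\circ D$, for $D\in\mD$, make up an $R$-module $\aug\mD$. We put $\mH=\Hom_R(\aug\mD,R)$ and define the {\em characteristic map} by
$$
\cc\colon S\to\mH,\qquad \cc(u)(\aug D)=\aug D(u).
$$
\end{dfn}

Note that $\mD$ contains the action of $W$, because $s_\alpha=\id-x_\alpha\Delta_\alpha$. Also, every element of $\mD$ is $S^W$-linear, because the generators are.

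\section{The torsion index and dual operators}\label{DU}

In this section we assume that $\tor$ is invertible in $R$. The goal is Proposition~\ref{identities}.

\begin{ntt}\label{classical}
For a sequence $I=(\beta_1,\ldots,\beta_r)$ of simple roots, write
$$
\partial_I=\partial_{\beta_1}\cdots\partial_{\beta_r}
\qquad\text{and}\qquad
\Delta_I=\Delta_{\beta_1}\cdots\Delta_{\beta_r}.
$$
The sequence is {\em reduced} if its product $w=s_{\beta_1}\cdots s_{\beta_r}$ has length $r$. We use the classical relations on $\Sym(M)$ (see \cite[Theorem 3.4]{BGG} or \cite[\S4]{Dem}):
\begin{quote}
{\em If $I$ is reduced, then $\partial_I$ depends only on $w$. Otherwise $\partial_I=0$.}
\end{quote}
In the first case we write $\partial_w$ for $\partial_I$. The {\em torsion index} $\tor$ is the positive generator of the image of $\partial_{w_0}\colon\Sym^N(M)\to\ZZ$. We fix $a\in\Sym^N(M)$ with $\partial_{w_0}(a)=\tor$, and an element $u_0\in\mI^N$ whose class modulo $\mI^{N+1}$ is $1\otimes a$. We also fix a reduced sequence $I_w$ for each $w\in W$, and put
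$$
b_w=\Delta_{I_{w^{-1}w_0}}(u_0).
$$
\end{ntt}

\begin{lem}\label{dual}
There are operators $D_v\in\mD$, $v\in W$, such that $D_v(b_w)=\delta_{v,w}$.
\end{lem}

\begin{proof}
Consider the matrix $A=\big(\Delta_{I_v}(b_w)\big)_{v,w\in W}$. Since $l(w^{-1}w_0)=N-l(w)$, Lemma~\ref{delta} shows that $b_w\in\mI^{l(w)}$ and that
$$
\aug(A_{v,w})=
\begin{cases}
0 & \text{if } l(v)<l(w),\\
\partial_v\partial_{w^{-1}w_0}(a) & \text{if } l(v)=l(w).
\end{cases}
$$
In the second case, the concatenation of $I_v$ and $I_{w^{-1}w_0}$ has $N$ terms and product $vw^{-1}w_0$. It is reduced exactly when $v=w$, so $\aug(A_{v,w})=\tor\,\delta_{v,w}$. Hence, if $W$ is listed by length, $\aug(A)$ is triangular and $\aug(\det A)=\tor^{|W|}$. It follows that $A$ is invertible over $S$, and we take $D_v=\sum_y(A^{-1})_{v,y}\Delta_{I_y}$.
\end{proof}

\begin{lem}\label{count}
An operator $D\in\mD$ which vanishes on all the $b_w$ is zero.
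\end{lem}

\begin{proof}
Let $Q$ be the ring obtained from $S$ by inverting $x_\alpha$ for every root $\alpha$. These elements are regular and are permuted by $W$, so $Q$ contains $S$ and $W$ acts on $Q$. For every $D\in\mD$ there is a row $q=(q_y)_{y\in W}$ with entries in $Q$ such that
$$
D(u)=\sum_{y\in W}q_y\,y(u)\qquad\text{for all } u\in S.
$$
Indeed, the generators of $\mD$ have this form, and it is preserved by sums and composition. The row of values $(D(b_w))_w$ is then $qE$, where $E$ is the square matrix $\big(y(b_w)\big)_{y,w\in W}$.

Choose such a row for each $D_v$. By Lemma~\ref{dual}, these rows form a square matrix $P$ with $PE=1$. So $\det E$ is a unit of $Q$, and $qE=0$ forces $q=0$.
\end{proof}

\begin{prop}\label{identities}
The operators $D_w$ take their values in $S^W$, and
\begin{equation}\label{expansion}
D=\sum_{w\in W}D(b_w)\,D_w\qquad\text{for all } D\in\mD.
\end{equation}
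\end{prop}

\begin{proof}
For $y\in W$, the operators $yD_w$ and $D_w$ both send $b_v$ to $\delta_{w,v}$. The two sides of \eqref{expansion} both send $b_v$ to $D(b_v)$. All these operators lie in $\mD$, so Lemma~\ref{count} gives $yD_w=D_w$ and \eqref{expansion}.
\end{proof}

\section{The image and the kernel of the characteristic map}\label{CM}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{main}
Suppose that $\tor$ is invertible and $2$ is regular in $R$. Then $\cc\colon S\to\mH$ is surjective and $\ker\cc=\mI^WS$.
\end{thm}

\begin{proof}
Given $h\in\mH$, put $u=\sum_w h(\aug D_w)\,b_w$. For any $D\in\mD$, applying $\aug$ and then $h$ to \eqref{expansion} gives
$$
h(\aug D)=\sum_w \aug D(b_w)\,h(\aug D_w)=\aug D(u).
$$
Thus $h=\cc(u)$, and $\cc$ is surjective.

If $\cc(u)=0$, then each invariant $D_w(u)$ has augmentation zero. Taking $D=\id$ in \eqref{expansion}, we obtain
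$$
u=\sum_w b_w\,D_w(u)\in\mI^WS.
$$
Conversely, if $f\in\mI^W$ and $u\in S$, then $\aug D(fu)=\aug(f)\,\aug D(u)=0$ for all $D\in\mD$. Hence $\cc(fu)=0$.
\end{proof}

\section{Bases and rings with $2$-torsion}\label{CO}

In this section $\tor$ is still invertible in $R$. We first note that, under this assumption, the bases which serve as intermediate steps in \cite{CPZ} come out of the same identities.

\begin{cor}\label{bases}
Suppose that $2$ is regular in $R$. Then
\begin{enumerate}
\item the $b_w$ form a basis of $S$ over $S^W$;
\item $\mD=\End_{S^W}(S)$, and the $\Delta_{I_w}$ form a basis of $\mD$ as a left $S$-module;
\item the $\cc(b_w)$ form a basis of $\mH$ over $R$.
\end{enumerate}
\end{cor}

\begin{proof}
The three families $(b_w)$, $(D_w)$ and $(\cc(b_w))$ generate the modules in question by Proposition~\ref{identities} and the proof of Theorem~\ref{main}. They are independent because $D_v(b_w)=\delta_{v,w}$. The invertible matrix $A$ takes $(D_w)$ to $(\Delta_{I_w})$. Finally, by (1), any $\phi\in\End_{S^W}(S)$ equals $\sum_w\phi(b_w)D_w$, which is in $\mD$.
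\end{proof}

\begin{rem}
The operators $C_\alpha$ of \cite{CPZ} have the form $e_\alpha-\Delta_\alpha$ with $e_\alpha\in S$. They lie in $\mD$ and induce $-\partial_\alpha$ on the graded ring. So they may replace the $\Delta_\alpha$ in the definitions of $b_w$ and $A$, the only change being that the diagonal entries of $\aug(A)$ become $(-1)^N\tor$.
\end{rem}

\begin{ntt}
Surjectivity is stated in \cite[Theorem 6.4]{CPZ} with no condition on $2$. In that generality $\Delta_\alpha$ is defined by specializing the coefficients of the operator attached to the universal formal group law. This law lives over the Lazard ring $\LL$, which is a polynomial ring over $\ZZ$ by \cite{Laz}. Our argument covers this case too, and it also gives the kernel. As in \cite{HLS}, one has to replace $S^W$ by
$$
S^\Delta=\{f\in S\mid \Delta_\alpha(f)=0\text{ for all roots }\alpha\}.
$$
\end{ntt}

\begin{prop}
Let $R$ be any ring in which $\tor$ is invertible. Then $\cc$ is surjective, the $\cc(b_w)$ form a basis of $\mH$, and $\ker\cc$ is generated by $\mI\cap S^\Delta$.
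\end{prop}

\begin{proof}
The law $F$ makes $R$ an algebra over $\LL[1/\tor]$. Write it as a quotient of a polynomial ring $R'$ over $\LL[1/\tor]$, and let $S'$ and $\mD'$ be the objects attached to the universal law over $R'$. The map of power series rings $S'\to S$ is onto and commutes with the $\Delta_\alpha$, so it induces a surjection $\mD'\to\mD$. Lift $u_0$ to an element of $S'$ with lowest term $1\otimes a$.

Since $2$ is regular in $R'$, section~\ref{DU} applies to $S'$. The identities $D_v(b_w)=\delta_{v,w}$, $\Delta_\alpha D_w=0$ and \eqref{expansion} therefore hold on $S'$, and they pass to the quotient $S$. So does the identity $\Delta_\alpha(uf)=\Delta_\alpha(u)f+s_\alpha(u)\Delta_\alpha(f)$, which shows that the elements of $\mD$ are $S^\Delta$-linear. The proofs of Theorem~\ref{main} and Corollary~\ref{bases}(3) now apply with $S^\Delta$ in place of $S^W$.
\end{proof}

\begin{ex}
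One cannot keep $S^W$ here. Take $G=\mathrm{SL}_2$, so that $M=\ZZ\omega$, $\alpha=2\omega$ and $\tor=1$, and take the additive law over $\ZZ/2$. Then $x_\omega$ is $W$-invariant, but $\Delta_\alpha(x_\omega)=1$ and hence $\cc(x_\omega)\neq0$.
\end{ex}

\begin{thebibliography}{HMSZ}

\bibitem[BGG]{BGG}
I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand,
{\em Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys {\bf 28} (1973), no.~3, 1--26.

\bibitem[CPZ]{CPZ}
B.~Calm\`es, V.~Petrov and K.~Zainoulline,
{\em Invariants, torsion indices and oriented cohomology of complete flags},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 46} (2013), 405--448; arXiv:0905.1341.

\bibitem[CZZ]{CZZ}
B.~Calm\`es, K.~Zainoulline and C.~Zhong,
{\em A coproduct structure on the formal affine Demazure algebra},
Math. Z. {\bf 282} (2016), 1191--1218; arXiv:1209.1676.

\bibitem[De]{Dem}
M.~Demazure,
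{\em Invariants sym\'etriques entiers des groupes de Weyl et torsion},
Invent. Math. {\bf 21} (1973), 287--301.

\bibitem[HLS]{HLS}
M.~Harada, G.~D. Landweber and R.~Sjamaar,
{\em Divided differences and the Weyl character formula in equivariant K-theory},
Math. Res. Lett. {\bf 17} (2010), 507--527; arXiv:0906.1629.

\bibitem[HMSZ]{HMSZ}
A.~Hoffnung, J.~Malag\'on-L\'opez, A.~Savage and K.~Zainoulline,
{\em Formal Hecke algebras and algebraic oriented cohomology theories},
Selecta Math. (N.S.) {\bf 20} (2014), 1213--1245; arXiv:1208.4114.

\bibitem[Ja]{Jac}
N.~Jacobson,
{\em Lectures in abstract algebra III: Theory of fields and Galois theory},
Van Nostrand, 1964.

\bibitem[KiKr]{KiKr}
V.~Kiritchenko and A.~Krishna,
{\em Equivariant cobordism of flag varieties and of symmetric varieties},
Transform. Groups {\bf 18} (2013), 391--413; arXiv:1104.1089.

\bibitem[KoKu]{KK}
B.~Kostant and S.~Kumar,
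{\em The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$},
Adv. Math. {\bf 62} (1986), 187--237.

\bibitem[La]{Laz}
M.~Lazard,
{\em Sur les groupes de Lie formels \`a un param\`etre},
Bull. Soc. Math. France {\bf 83} (1955), 251--274.

\bibitem[St]{St}
R.~Steinberg,
{\em On a theorem of Pittie},
Topology {\bf 14} (1975), 173--177.

\end{thebibliography}

\end{document}
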